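\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{{\mathcal D}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\ind}{\operatorname{ind}\nolimits}
\newcommand{\gl}{\operatorname{gl.dim}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\RHom}{\mathbf{R}\strut\kern-.2em\operatorname{Hom}\nolimits}
\newcommand{\Lotimes}{\mathop{\stackrel{\mathbf{L}}{\otimes}}\nolimits}
\renewcommand{\mod}{\operatorname{mod}\nolimits}

\begin{document}
\title[The Calabi-Yau dimension as an average]{A short proof that $n$-representation-finite algebras are twisted fractionally Calabi-Yau}
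\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herschend and Iyama proved that a ring-indecomposable $n$-representation-finite algebra is twisted fractionally Calabi-Yau, and computed its Calabi-Yau dimension. We deduce their theorem directly from the definition and Serre duality. The Serre functor permutes the indecomposable summands of the $n$-cluster tilting module up to shift, and the Calabi-Yau dimension is the average of these shifts. The structure theorem for the cluster tilting module, on which the original proof depends, becomes a corollary. We also give a direct proof of their characterization of homogeneous $n$-representation-finite algebras.
\end{abstract}
\maketitle

For the path algebra of a Dynkin quiver, some power of the Serre functor of the derived category is a shift \cite{MY}. Herschend and Iyama \cite{HI} extended this fact, up to a twist by an automorphism, to the $n$-representation-finite algebras of higher Auslander-Reiten theory \cite{I1,I2}. Their theorem has since been applied to selfinjective algebras, periodicity and entropy \cite{DI,CDIM,Han}; see \cite{G,CIM} for related developments. Its proof starts from Iyama's description of the cluster tilting module by orbits of the higher Auslander-Reiten translation. The purpose of this note is to give a proof which needs neither that description nor the theory behind it.

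\medskip
We fix a field $K$, a positive integer $n$ and a finite dimensional $K$-algebra $\Lambda$ of finite global dimension. We write $\mod\Lambda$ for the category of finitely generated left $\Lambda$-modules, and $D:=\Hom_K(-,K)$. For $M\in\mod\Lambda$, let $\ind M$ be the set of isoclasses of indecomposable summands of $M$, and put
\begin{align*}
M^\perp&:=\{X\in\mod\Lambda\mid\Ext^i_\Lambda(M,X)=0\ \text{ for }0<i<n\},\\
{}^\perp M&:=\{X\in\mod\Lambda\mid\Ext^i_\Lambda(X,M)=0\ \text{ for }0<i<n\}.
\end{align*}

\begin{definition}
A module $M$ is \emph{$n$-cluster tilting} if $M^\perp=\add M={}^\perp M$. If such a module exists and $\gl\Lambda\le n$, then $\Lambda$ is called \emph{$n$-representation-finite}.
\end{definition}

For such an $M$, all projective and all injective modules clearly belong to $\add M$.

We identify modules with the objects of $\DD:=\DD^{\rm b}(\mod\Lambda)$ whose cohomology is concentrated in degree $0$. Beyond elementary homological algebra, the only result we use is Serre duality \cite{Hap,BK}: the functor
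\[\nu:=(D\Lambda)\Lotimes_\Lambda-\simeq D\RHom_\Lambda(-,\Lambda)\]
is a triangle autoequivalence of $\DD$, and $\Hom_{\DD}(Y,\nu X)\simeq D\Hom_{\DD}(X,Y)$ for all $X,Y\in\DD$. Put $\nu_n:=\nu\circ[-n]$ and $\tau_n:=D\Ext^n_\Lambda(-,\Lambda)$. For modules $X$ and $Y$, the description of $\nu$ and Serre duality read
\begin{align}
H^i(\nu_nX)&\simeq D\Ext^{n-i}_\Lambda(X,\Lambda),\label{cohomology}\\
\Ext^i_\Lambda(Y,\nu_nX)&\simeq D\Ext^{n-i}_\Lambda(X,Y)\quad\text{if $\nu_nX$ is a module.}\label{duality}
\end{align}
In particular $\nu_nX\simeq\tau_nX$ whenever $\nu_nX$ is a module.

For an automorphism $\phi$ of the $K$-algebra $\Lambda$, let $\Lambda_\phi$ be the bimodule obtained from $\Lambda$ by twisting the right action by $\phi$, and let $\phi^*:=\Lambda_\phi\Lotimes_\Lambda-$. This functor sends modules to modules, and $\phi^*\Lambda\simeq\Lambda$.

\begin{definition}
Let $m$ and $\ell\neq0$ be integers. The algebra $\Lambda$ is \emph{twisted $\frac{m}{\ell}$-Calabi-Yau} (CY) if the functors $\nu^\ell$ and $[m]\circ\phi^*$ are isomorphic for some automorphism $\phi$. It is \emph{twisted fractionally CY} if this holds for some $m$ and $\ell$.
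\end{definition}

Here the symbol $\frac{m}{\ell}$ records the pair $(m,\ell)$, so common factors may not be cancelled.

\section{Main results}

Our main goal is a short proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{HI}}]\label{main}
Suppose that $\Lambda$ is ring-indecomposable and $n$-representation-finite, with a basic $n$-cluster tilting module $M$. Put $a:=|\ind\Lambda|$, the number of simple modules, and $b:=|\ind M|$.
\begin{itemize}
\item[(a)] The algebra $\Lambda$ is twisted fractionally CY.
\item[(b)] There is an integer $k>0$ such that $\Lambda$ is twisted $\frac{n(b-a)k}{bk}$-CY.
\end{itemize}
\end{theorem}

The idea is to let $\nu$ act on the whole finite set $\ind M$ at once. For $X\in\ind M$ we put
\[e(X):=\begin{cases}0&\text{if $X$ is projective,}\\ n&\text{otherwise,}\end{cases}
\qquad\qquad \pi X:=(\nu X)[-e(X)].\]

\begin{proposition}\label{permutation}
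If $\gl\Lambda\le n$ and $M$ is $n$-cluster tilting, then $\pi$ is a permutation of $\ind M$.
\end{proposition}

In Theorem \ref{main} we shall take $k$ to be the order of $\pi$, and the number $\frac{n(b-a)}{b}$ will appear as the average of $e$. No information on the cycles of $\pi$ is required. On the contrary, the proof yields such information. Part (b) below is Iyama's structure theorem \cite[1.3, 1.6]{I2}, which is an input in \cite{HI}.

\begin{corollary}\label{structure}
Under the assumptions of Theorem \ref{main}, the following hold.
\begin{itemize}
\item[(a)] In each cycle of $\pi$, the proportion of projective modules is $\frac{a}{b}$.
\item[(b)] The set $\ind M$ is the disjoint union of finite sequences $I,\tau_nI,\tau_n^2I,\ldots$, one for each indecomposable injective module $I$, each ending with a projective module. In particular $M$ is unique up to isomorphism.
\end{itemize}
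\end{corollary}

The same tools give the partial converse of Theorem \ref{main} found in \cite{HI}.

\begin{definition}
Let $\ell>0$. An $n$-representation-finite algebra is \emph{$\ell$-homogeneous} if $\tau_n^{\ell-1}I$ is indecomposable projective for every indecomposable injective module $I$.
\end{definition}

In other words, all the sequences in Corollary \ref{structure}(b) have length $\ell$, which is the definition used in \cite{HI}.

\begin{theorem}[{\cite[Theorem 1.3]{HI}}]\label{converse}
For $\ell>0$, consider the following conditions.
\begin{itemize}
\item[(a)] $\Lambda$ is $n$-representation-finite and $\ell$-homogeneous.
\item[(b)] $\gl\Lambda\le n$, and $\Lambda$ is twisted $\frac{n(\ell-1)}{\ell}$-CY.
\end{itemize}
Then {\rm(b)} implies {\rm(a)}. If $\Lambda$ is basic, then {\rm(a)} implies {\rm(b)}.
\end{theorem}

The assumption that $\Lambda$ is basic is left implicit in \cite{HI}, and it cannot be omitted (see Section \ref{A3}). Theorem \ref{main} does not need it.

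\begin{remark}
Let us compare our proofs with earlier work.
\begin{itemize}
\item[(a)] The proof of Theorem \ref{main} in \cite{HI} depends on two earlier theorems. The first says that $\tau_n$ is an equivalence from the stable to the costable category of $\add M$ \cite[Theorem 2.3]{I1}; it makes each $\tau_n$-orbit of an injective end at a projective. The second says that $\tau_n$ has no periodic orbits \cite[1.3]{I2}; it makes the lengths of these orbits add up to $b$. The lengths are then summed along the cycles of the resulting permutation of the projectives.

Here the first theorem is replaced by one application of \eqref{duality} and the fact that an injective self-map of a finite set is bijective. The second theorem and the orbit lengths are not needed at all, since a sum over $\ind M$ is invariant under any permutation.
\item[(b)] In \cite{HI}, the implication (b)$\Rightarrow$(a) of Theorem \ref{converse} is deduced from the criterion \cite[Theorem 3.1]{IO}. That criterion rests on the construction of $n$-cluster tilting subcategories of $\DD$ in \cite{I2}. We check the definition directly and use neither result.
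\item[(c)] Three elementary steps are kept from the known proof, and are proved in full below. Lemma \ref{stalk} is contained in \cite[Lemma 2.3]{I2}, and we prove it by the splitting argument of \cite[Lemma 3.5]{HIO}. Lemma \ref{twist} and its proof are condensed from \cite[4.1--4.3]{HI}. The comparison of shifts along non-zero morphisms is used for projective modules in \cite[Section 4.1]{HI}. In addition, step (i) of Section \ref{proof converse} combines the observations \cite[Proposition 5.4]{I2} and \cite[Observation 2.1(c)]{HIO}.
\item[(d)] The stability of $\add\{M[ni]\mid i\in\mathbf{Z}\}$ under $\nu$, which Proposition \ref{permutation} expresses, is known \cite[Theorems 2.21, 3.1]{IO}; there it is derived from the theorems in (a). Our use of \eqref{duality} imitates the standard proof that $n$-cluster tilting subcategories of triangulated categories are stable under $\nu_n$ \cite{IY}. Finite families of modules permuted by $\nu$ up to shift have also been used to establish the fractionally CY property for Tamari lattices \cite{R}.
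\end{itemize}
\end{remark}

\section{Examples}

The examples in this section illustrate the permutation $\pi$ and are not used in the proofs. We regard modules as representations of quivers, and write $S_i$ and $P_i$ for the simple and the indecomposable projective module at a vertex $i$.

\subsection{Algebras with radical square zero}
Let $\Lambda$ be given by the quiver $0\to1\to\cdots\to n$, with all paths of length two as relations. Then $\gl\Lambda=n$ and $\Lambda\oplus S_0$ is $n$-cluster tilting. The permutation $\pi$ is the single cycle
\[P_n\mapsto P_{n-1}\mapsto\cdots\mapsto P_0\mapsto S_0\mapsto P_n.\]
Only the last of its $n+2$ steps involves a shift, so $\Lambda$ is twisted $\frac{n}{n+2}$-CY.

\subsection{Path algebras of type $A_3$}\label{A3}
Let $n=1$ and $\Lambda=K[1\to2\to3]$, so that $a=3$ and $b=6$. Then $\pi$ has the two cycles
\[P_3\mapsto P_1\mapsto S_1\mapsto S_2\mapsto P_3\qquad\text{and}\qquad P_2\mapsto P_1/P_3\mapsto P_2.\]
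Half of each cycle is projective, and $\Lambda$ is twisted $\frac24$-CY. It is not twisted $\frac36$-CY, because $\pi^6P_3=S_1$ is not projective. Thus the factor $k$ in Theorem \ref{main} is necessary.

The algebra $K[1\to2\leftarrow3]$ is $2$-homogeneous and satisfies $\nu^2P_i\simeq P_{4-i}[1]$. Let $\Lambda$ be a Morita equivalent algebra in which $P_1$ and $P_3$ occur with different multiplicities. Then $\Lambda$ is still $2$-homogeneous, but $\nu^2\Lambda\not\simeq\Lambda[1]$, so it is not twisted $\frac12$-CY.

\section{Proof of the results}

We begin with two lemmas.

\begin{lemma}\label{stalk}
Suppose that $\gl\Lambda\le n$. If $X\in{}^\perp\Lambda$ is indecomposable and not projective, then $\nu_nX$ is an indecomposable module.
\end{lemma}

\begin{proof}
Let $p$ be the projective dimension of $X$, so that $0<p\le n$. The functor $\Ext^p_\Lambda(X,-)$ is non-zero and right exact, hence $\Ext^p_\Lambda(X,\Lambda)\neq0$. This forces $p=n$. By \eqref{cohomology}, the object $Y:=\nu_nX$ therefore has $H^0(Y)\neq0$, and $H^i(Y)=0$ for $i\neq0,n$. The truncation triangle
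\[H^0(Y)\to Y\to H^n(Y)[-n]\to H^0(Y)[1]\]
splits, because its last morphism lies in $\Ext^{n+1}_\Lambda(H^n(Y),H^0(Y))=0$. Since $\nu_n$ is an equivalence, $Y$ is indecomposable. Thus $Y\simeq H^0(Y)$.
\end{proof}

\begin{lemma}\label{twist}
If $\ell>0$ and $\nu^\ell\Lambda\simeq\Lambda[m]$ in $\DD$, then $\Lambda$ is twisted $\frac{m}{\ell}$-CY.
\end{lemma}

\begin{proof}
We have $[-m]\circ\nu^\ell\simeq T\Lotimes_\Lambda-$ for the complex of bimodules $T:=(D\Lambda)^{\Lotimes_\Lambda\ell}[-m]$. By assumption $T\simeq\Lambda$ in $\DD$. So we may replace $T$ by the bimodule $H^0(T)$, which as a left module is free on one element $t$. The rule $t\lambda=\phi(\lambda)t$ defines a $K$-algebra endomorphism $\phi$ of $\Lambda$. If $\phi(\lambda)=0$, then the equivalence $T\Lotimes_\Lambda-$ annihilates right multiplication by $\lambda$ on $\Lambda$, so $\lambda=0$. Hence $\phi$ is an automorphism, and $x\mapsto xt$ is an isomorphism $\Lambda_\phi\simeq T$ of bimodules.
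\end{proof}

\subsection{Proof of Proposition \ref{permutation}}

Let $X\in\ind M$. If $X$ is projective, then $\pi X=\nu X$ is indecomposable injective, so it lies in $\ind M$. Otherwise $\pi X=\nu_nX$ is an indecomposable module by Lemma \ref{stalk}, which applies since $\Lambda\in\add M$. By \eqref{duality},
\[\Ext^i_\Lambda(M,\pi X)\simeq D\Ext^{n-i}_\Lambda(X,M)=0\qquad(0<i<n),\]
so again $\pi X\in\ind M$.

If $\pi X\simeq\pi Y$, then the module $X$ is isomorphic to a shift of the module $Y$, and hence $X\simeq Y$. Thus $\pi$ is an injective map from the finite set $\ind M$ to itself.
\qed

\subsection{Proof of Theorem \ref{main}}

Let $k$ be the order of $\pi$. Iterating $\nu X\simeq(\pi X)[e(X)]$, we obtain for every $X\in\ind M$
\begin{equation}\label{period}
\nu^kX\simeq X[d(X)],\qquad\text{where }\ d(X):=\sum_{j=0}^{k-1}e(\pi^jX).
\end{equation}
If $P\in\ind\Lambda$ and $\Hom_\Lambda(P,X)\neq0$, then applying $\nu^k$ gives $\Hom_{\DD}(P,X[d(X)-d(P)])\neq0$. As $P$ is projective, $d(X)=d(P)$. Since $\Lambda$ is ring-indecomposable, it follows that $d$ is constant on $\ind\Lambda$. Since every $X$ receives a non-zero morphism from some $P$, it is constant on $\ind M$. Call its value $m$. Each $\pi^j$ permutes $\ind M$, so summing over this set gives
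\[bm=\sum_{X\in\ind M}d(X)=k\sum_{X\in\ind M}e(X)=kn(b-a).\]
Now \eqref{period} gives $\nu^k\Lambda\simeq\Lambda[m]$, and therefore $\nu^{bk}\Lambda\simeq\Lambda[n(b-a)k]$. Lemma \ref{twist} yields (b), and hence (a).
\qed

\subsection{Proof of Corollary \ref{structure}}

(a) Let $X$ lie in a cycle of length $r$ containing $c$ projective modules. Then $d(X)=\frac{k}{r}\,n(r-c)$ by \eqref{period}. Comparing with $d(X)=m=\frac{k}{b}\,n(b-a)$, we get $\frac{c}{r}=\frac{a}{b}$.

(b) By (a), every cycle contains a projective module. Cut the cycles after each projective. The resulting sequences have the stated form, because $\pi$ maps the indecomposable projectives bijectively to the indecomposable injectives, and agrees with $\tau_n$ on the rest of $\ind M$. As $\tau_n$ annihilates projectives, $\ind M$ consists of all non-zero modules $\tau_n^jI$ with $j\ge0$ and $I$ indecomposable injective. This set does not depend on $M$.
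\qed

\subsection{Proof of Theorem \ref{converse}}\label{proof converse}

(a)$\Rightarrow$(b) Let $\Lambda$ be basic, $M$ an $n$-cluster tilting module and $I$ an indecomposable injective module. Since $\tau_n^{\ell-1}I\neq0$, the module $\tau_n^jI$ is not projective for $0\le j<\ell-1$. By Proposition \ref{permutation} and induction, $\tau_n^jI\simeq\nu_n^jI\in\ind M$ for $0\le j<\ell$. Thus the equivalence $\nu_n^{\ell-1}$ sends the indecomposable injectives to pairwise non-isomorphic indecomposable projectives. As $\Lambda$ is basic, we get $\nu_n^{\ell-1}(D\Lambda)\simeq\Lambda$. This means that $\nu^\ell\Lambda\simeq\Lambda[n(\ell-1)]$, and Lemma \ref{twist} applies.

\medskip
(b)$\Rightarrow$(a) By assumption $\nu_n^\ell\simeq[-n]\circ\phi^*$ for an automorphism $\phi$. Put
\[M_j:=\nu_n^j(D\Lambda)\qquad\text{and}\qquad M:=M_0\oplus\cdots\oplus M_{\ell-1}.\]
Then $M_0=D\Lambda$ and $M_{\ell-1}\simeq\Lambda$. We show in three steps that $M$ is an $n$-cluster tilting module.

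(i) \emph{$M$ is a module.} By \eqref{cohomology} and $\gl\Lambda\le n$, the functor $\nu_n$ sends modules to complexes with no cohomology in negative degrees. By induction using truncation triangles, it preserves the class of all such complexes. Hence $H^i(M_j)=0$ for $i<0$ and $0\le j<\ell$. Serre duality, followed by the equivalence $\nu_n^{\ell-1-j}$, gives
\[DH^i(M_j)\simeq\Hom_{\DD}(M_j[i],D\Lambda)\simeq\Hom_{\DD}(\Lambda[i],M_{\ell-1-j})\simeq H^{-i}(M_{\ell-1-j}).\]
So $H^i(M_j)=0$ for $i>0$ as well.

(ii) \emph{$\add M\subset M^\perp={}^\perp M$.} For a module $X$ and $0\le j<\ell-1$, we have $\Ext^i_\Lambda(X,M_{j+1})\simeq D\Ext^{n-i}_\Lambda(M_j,X)$ by \eqref{duality}. As $M_0$ is injective and $M_{\ell-1}$ is projective, this shows that ${}^\perp M=M^\perp$. Call this category $\CC$. Taking $Y=M$ in \eqref{duality}, we see that
\begin{equation}\label{closed}
\text{if $X\in\CC$ and $\nu_nX$ is a module, then $\nu_nX\in\CC$.}
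\end{equation}
Since $M_0\in\CC$, it follows that $M_1,\ldots,M_{\ell-1}\in\CC$.

(iii) \emph{$\CC\subset\add M$.} Let $X\in\CC$ be indecomposable, and note that $\CC\subset{}^\perp\Lambda$. Suppose that none of $X,\nu_nX,\ldots,\nu_n^{\ell-1}X$ is a projective module. Applying Lemma \ref{stalk} and \eqref{closed} $\ell$ times, we find that $\nu_n^\ell X$ is a non-zero module. This contradicts $\nu_n^\ell X\simeq(\phi^*X)[-n]$. Hence $\nu_n^jX\in\add\Lambda=\add M_{\ell-1}$ for some $0\le j<\ell$, and so $X\in\add M_{\ell-1-j}$.

Thus $\Lambda$ is $n$-representation-finite. Finally, let $I$ be indecomposable injective. By (i), the objects $\nu_n^jI$ with $0\le j<\ell$ are modules. Hence $\tau_n^{\ell-1}I\simeq\nu_n^{\ell-1}I$ is an indecomposable summand of $M_{\ell-1}\simeq\Lambda$, and $\Lambda$ is $\ell$-homogeneous.
\qed

\begin{thebibliography}{CDIM}
\bibitem[BK]{BK} A. I. Bondal, M. M. Kapranov, \textit{Representable functors, Serre functors, and reconstructions}, Math. USSR-Izv. 35 (1990), no. 3, 519--541.
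\bibitem[CDIM]{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik, \textit{Periodic trivial extension algebras and fractionally Calabi-Yau algebras}, arXiv:2012.11927.
\bibitem[CIM]{CIM} A. Chan, O. Iyama, R. Marczinzik, \textit{Fractionally Calabi-Yau algebras and cluster tilting}, arXiv:2604.19582.
\bibitem[DI]{DI} E. Darp\"o, O. Iyama, \textit{$d$-representation-finite self-injective algebras}, arXiv:1702.01866.
\bibitem[G]{G} J. Grant, \textit{Serre functors and graded categories}, arXiv:2007.01817.
\bibitem[Han]{Han} Y. Han, \textit{Entropies of Serre functors for higher hereditary algebras}, arXiv:2201.00302.
\bibitem[Hap]{Hap} D. Happel, \textit{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.
\bibitem[HI]{HI} M. Herschend, O. Iyama, \textit{$n$-representation-finite algebras and twisted fractionally Calabi-Yau algebras}, Bull. Lond. Math. Soc. 43 (2011), 449--466, arXiv:0908.3510.
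\bibitem[HIO]{HIO} M. Herschend, O. Iyama, S. Oppermann, \textit{$n$-representation infinite algebras}, Adv. Math. 252 (2014), 292--342, arXiv:1205.1272.
\bibitem[I1]{I1} O. Iyama, \textit{Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50.
\bibitem[I2]{I2} O. Iyama, \textit{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011), 1--61, arXiv:0809.4897.
\bibitem[IO]{IO} O. Iyama, S. Oppermann, \textit{Stable categories of higher preprojective algebras}, Adv. Math. 244 (2013), 23--68, arXiv:0912.3412.
\bibitem[IY]{IY} O. Iyama, Y. Yoshino, \textit{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. 172 (2008), 117--168.
\bibitem[MY]{MY} J. Miyachi, A. Yekutieli, \textit{Derived Picard groups of finite-dimensional hereditary algebras}, Compositio Math. 129 (2001), 341--368.
\bibitem[R]{R} B. Rognerud, \textit{The bounded derived categories of the Tamari lattices are fractionally Calabi-Yau}, Adv. Math. 389 (2021), 107885.
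\end{thebibliography}
\end{document}
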